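\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Eb}{\bar{E}}

\begin{document}

\title{Soft Pairs, Caps and Energy in Quark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any distribution of massless partons with rest-frame mean energy $\Eb\ge\Lambda$, an independently drawn pair has $Q^2<\Lambda^2$ with probability at least $(\sqrt3/8\pi)\Lambda^2/\Eb^2$. The constant is the best possible, and a corresponding bound holds event by event.
\end{abstract}

\section{Introduction}

An estimate made in one model tells us about quark matter only to the extent that it survives without the model. Bir\'o, Szendi and Schram \cite{BSS} calculated the distribution of $Q^2=2p\cdot p'$ for pairs in an ideal Boltzmann gas of massless partons. They used the probability of a soft pair,
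\begin{equation}
F={\rm Prob}\,(Q^2<\Lambda^2),
\end{equation}
as an order parameter of non-perturbativity, and found that at high temperature it decays only as $\Lambda^2/16T^2$. In terms of the mean energy $\Eb=3T$ this is $(9/16)\Lambda^2/\Eb^2$.

Since the matter made in a collision need not be thermal, three questions arise: i) whether the slow decay is due to the thermal spectrum, ii) whether anisotropy or correlations can remove it, and iii) how small its coefficient can be. We answer them by going through the following alternatives:
\begin{enumerate}
\item spectrum: exponential vs arbitrary,
\item statistics: independent partons vs single events,
\item directions: smooth vs clustered on a lattice.
\end{enumerate}

The closest later works treat the high-temperature law with a spectrum-dependent coefficient and its role in the equation of state (Bir\'o, Jakov\'ac and Schram \cite{BJS}), and the smallest pair invariant on uniform phase space (Bogorad et al.\ \cite{BOG}). Both start from a given ensemble. We know of no earlier optimal bound over all states.

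Let us state the answer first. A massless momentum is $p=E(1,\bn)$, with $E>0$ and $|\bn|=1$, so that
\begin{equation}
Q^2=EE'\,|\bn-\bn'|^2. \label{Q2}
\end{equation}
Draw $p$ and $p'$ independently from the same, arbitrary distribution with finite mean, and put $\Eb^2=\langle p\rangle^2=\langle Q^2\rangle/2$. We leave aside the collinear case $\Eb=0$, where $F=1$. Then $\Eb$ is the mean energy in the rest frame, and
\begin{align}
F&\ge 1-\frac{2\Eb^2}{\Lambda^2} &&\text{for all }\Eb, \label{LOW}\\
F&\ge \frac1{16}\,\frac{\Lambda^2}{\Eb^2} &&\text{for }\Eb\ge\Lambda/2, \label{MID}\\
F&\ge c\,\frac{\Lambda^2}{\Eb^2},\qquad c=\frac{\sqrt3}{8\pi}=0.0689\ldots &&\text{for }\Eb\ge\Lambda. \label{MAIN}
\end{align}
The first line is Markov's inequality. The last one is our main result, and its constant cannot be increased.

\section{Smooth Spectra}

We begin with distributions that are isotropic in the rest frame. Here $|\bn-\bn'|^2$ is uniform on $[0,4]$ and independent of the energies, hence
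\begin{equation}
F=\langle\min(1,1/z)\rangle,\qquad z=4EE'/\Lambda^2. \label{ISO}
\end{equation}
For the Boltzmann gas $\langle1/E\rangle=1/2T$, so $\Lambda^2/16T^2$ is an upper bound on its $F$ at every temperature.

For a general spectrum let $z_0=\langle z\rangle=4\Eb^2/\Lambda^2$. If $z_0\ge2$, the tangent $2/z_0-z/z_0^2$ lies below both $1/z$ and $1$. Averaging gives
\begin{equation}
F\ge\frac{\Lambda^2}{4\Eb^2}\qquad(\text{isotropic},\ \Eb^2\ge\Lambda^2/2), \label{QUARTER}
\end{equation}
with equality when all energies are equal. This is an instance of the classical Gauss--Winckler inequality for non-increasing densities.

Does anisotropy help? Take any probability density $f(E,\bn)\,dE\,d\Omega$ in the rest frame, and let $g_j(\bn)=\int E^jf\,dE$. The points of the unit sphere within a chord $\rho\le2$ of $\bn$ form a cap of area $\pi\rho^2$. By (\ref{Q2}) a soft partner lies in the cap with $\rho^2=\Lambda^2/EE'$. Lebesgue's differentiation theorem and Fatou's lemma therefore give $\liminf_{\Lambda\to0}F/\Lambda^2\ge\pi\int g_{-1}^2\,d\Omega$. From $g_0^2\le g_{-1}g_1$ and H\"older's inequality,
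\begin{equation}
1=\int g_0\,d\Omega\le\Big(\int g_{-1}^2\,d\Omega\Big)^{1/4}\,\Eb^{1/2}\,(4\pi)^{1/4}.
\end{equation}
Thus $\liminf_{\Lambda\to0}F\Eb^2/\Lambda^2\ge1/4$ for every fixed density.

The value $1/4$ is nevertheless not universal. The limit is not uniform in $f$, and a distribution with structure on the angular scale $\Lambda/\Eb$ can have fewer soft pairs. To cover such states we turn to counting.

\section{Single Events}

The tools of this section come from graph theory: the use of Tur\'an-type theorems for pairs of random vectors (Katona \cite{KAT}), the degree bound for independent sets (Caro, Wei \cite{CW}), and its weighted form (Sakai, Togasaki and Yamazaki \cite{STY}). We repeat the short argument.

Fix a frame and a reference energy $\epsilon>0$, and give a parton of energy $E$ the weights
\begin{equation}
t=\max(2-E/\epsilon,\,0),\qquad w=t^2.
\end{equation}
Call a finite set of partons {\em hard} if all its pairs have $Q^2\ge\Lambda^2$. Let $W(\epsilon)$ be the supremum of $\sum w_i$ over all hard sets.

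Consider an event with $N$ partons, total energy $E_{\rm tot}$ and $N_s$ soft pairs, in which parton $i$ has $d_i$ soft partners. Order the partons at random, and keep those that precede all their soft partners. The set kept is hard, and it contains $i$ with probability $1/(d_i+1)$. Hence $\sum w_i/(d_i+1)\le W(\epsilon)$. Since $\sum(d_i+1)=N+2N_s$, the Cauchy--Schwarz inequality yields
\begin{equation}
\Big(\sum_it_i\Big)^2\le W(\epsilon)\,(N+2N_s). \label{COUNT}
\end{equation}
Also $\sum t_i\ge2N-E_{\rm tot}/\epsilon$. Averaging over any ensemble of events with finite means, and using $\langle X^2\rangle\ge\langle X\rangle^2$, we obtain
\begin{equation}
\langle N\rangle+2\langle N_s\rangle\ge\frac{\langle N\rangle^2}{W(\epsilon)},\qquad \epsilon=\frac{\langle E_{\rm tot}\rangle}{\langle N\rangle}. \label{ENS}
\end{equation}
Arbitrary correlations are allowed here, and the ensemble may consist of one event. For $N$ independent partons, viewed in the rest frame of their distribution, $\epsilon=\Eb$ and $2\langle N_s\rangle=N(N-1)F$. Letting $N\to\infty$ gives
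\begin{equation}
F\ge1/W(\Eb). \label{FW}
\end{equation}

It remains to bound $W$. Take a hard set and discard its members of zero weight, so that $0<t_i<2$. Put
\begin{equation}
\sigma=\frac{\Lambda^2}{4\epsilon^2},\qquad D_i=1-\ln\frac{E_i}{\epsilon}\ \ge\ t_i .
\end{equation}
From (\ref{Q2}) and $e^x\ge1+x$ we get
\begin{equation}
|\bn_i-\bn_j|\ge\frac{\Lambda}{\sqrt{E_iE_j}}=2\sqrt\sigma\,e^{(D_i+D_j)/2-1}\ge\sqrt\sigma\,(D_i+D_j). \label{PACK}
\end{equation}
So a hard set defines a packing: open caps about the $\bn_i$ with chord radii $\rho_i\le\sqrt\sigma D_i$ are disjoint.

For $\sigma\le1$ choose $\rho_i=\sqrt\sigma\,t_i\le2$. The areas $\pi\sigma w_i$ add up to at most $4\pi$, hence $W(\epsilon)\le16\epsilon^2/\Lambda^2$. With (\ref{FW}) this proves (\ref{MID}).

\section{Caps and Cells}

The area count ignores the gaps between the caps. Caps of unrestricted sizes could fill these gaps, but very small and very large caps carry little weight for their area. We now use this to prove
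\begin{equation}
W(\epsilon)\le\frac{\epsilon^2}{c\Lambda^2}=\frac{2\pi}{\sqrt3\,\sigma}\qquad\text{for }\epsilon\ge\Lambda,\ \text{that is, }\sigma\le\tfrac14. \label{W}
\end{equation}
Comparing cells with regular polygons and then applying Euler's formula is a classical method for packings of discs (Fejes T\'oth \cite{FT}, Blind \cite{BLIND}). What has to be added is a choice of radii and an inequality for one cell that hold for all parton energies. We proceed in four steps: i) enlarge the caps, ii) divide the sphere into cells, iii) bound the area of a cell, and iv) compare this area with the weight. A set of at most three partons has $\sum w_i<12<1/c$, so we assume that it has $H\ge4$ members.

\medskip
{\em i) Radii.} With $x=1-t\in(-1,1)$ we have
\begin{equation}
D-t=x-\ln(1+x)=x^2\int_0^1\frac{\xi\,d\xi}{1+x\xi}.
\end{equation}
The integral decreases with $x$. It is at least $1-\ln2>0.3$ throughout, and at least $1/2$ for $x\le0$. Therefore
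\begin{align*}
t\le1:&\quad D^2-w\ge0.6\,tx^2+0.09\,x^4\ge0.09\,x^2(4t+x^2)=0.09\,(w-1)^2,\\
t\ge1:&\quad D^2-w\ge tx^2=\frac{t}{(1+t)^2}\,(w-1)^2\ge\frac29\,(w-1)^2 .
\end{align*}
Writing $v=w-1\in(-1,3)$, we may thus use the radii
\begin{equation}
\rho^2=\sigma y,\qquad y=\begin{cases}w+v^2/12,& v\le0,\\ w+v^2/5,& v\ge0.\end{cases} \label{Y}
\end{equation}
The caps are disjoint because $y\le D^2$. Since $\rho^2\le5.8/4<2$, their angular radii $r$, given by $\cos r=1-\rho^2/2$, are below $\pi/2$. We shall need
\begin{equation}
y^2\le y\quad(v\le0),\qquad y^2\le1+2v+3v^2\quad(v\ge0). \label{YSQ}
\end{equation}
The first holds as $y\le1$. For the second, $y^2=(1+v)^2+(v^2/5)(2+2v+v^2/5)$, and the last bracket is below $10$.

\medskip
{\em ii) Cells.} Put $\bq_i=\bn_i/\cos r_i$, so that cap $i$ consists of the unit vectors $\bu$ with $\bu\cdot\bq_i>1$. Its Laguerre cell is the set of $\bu$ for which $\bu\cdot\bq_i\ge\bu\cdot\bq_j$ for all $j$. These cells tile the sphere. In cap $i$ we have $\bu\cdot\bq_i>1\ge\bu\cdot\bq_j$ for $j\ne i$. So each cell contains its cap, and each $\bq_i$ is a vertex of the convex hull of all the $\bq_j$.

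Suppose that this hull is three-dimensional, and let $k_i\ge3$ edges meet at $\bq_i$. Then cell $i$ is the intersection of $k_i$ hemispheres, one for each edge. By Euler's formula there are at most $3H-6$ edges, so $\sum(6-k_i)\ge12$.

\medskip
{\em iii) Areas.} Use polar coordinates $(R,\psi)$ about the centre of a cap. Let the boundary of the $j$-th hemisphere be nearest at azimuth $\psi_j$ and distance $b_j\in[r,\pi/2]$. That hemisphere is given by $\cot R\ge\cot b_j\cos(\psi-\psi_j)$. If $\alpha$ is the angle from $\psi$ to the nearest $\psi_j$, the cell therefore extends at least to the distance $R(\alpha)$ defined by $\cot R(\alpha)=\cot r\,\max(\cos\alpha,0)$.

The area per unit azimuth, $1-\cos R(\alpha)$, is non-decreasing in $\alpha$, and the azimuths with $\alpha\le\alpha_0$ have measure at most $2k\alpha_0$. So the area of the cell is at least
\begin{equation}
A_k(\rho)=2k\int_0^{\pi/k}\Big(1-\frac{\cos r\cos\alpha}{\sqrt{1-\cos^2r\sin^2\alpha}}\Big)d\alpha
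=2\pi-2k\arcsin\Big(\cos r\,\sin\frac\pi k\Big).
\end{equation}
The integral also shows that $A_k$ decreases with $k$. We have found integers $k_i\ge3$ with
\begin{equation}
\sum_iA_{k_i}(\rho_i)\le4\pi,\qquad\sum_i(6-k_i)\ge12. \label{EULER}
\end{equation}
If the $\bq_i$ are coplanar, shrink the caps slightly and move their centres into general position. Only finitely many lists $(k_i)$ are possible, so one of them recurs as the perturbation tends to zero. Then (\ref{EULER}) follows by continuity.

Now let $a_k=k\tan(\pi/k)$ and $\tau_k=\tan^2(\pi/k)$. The $a_k$ decrease to $\pi$, and $a_6=2\sqrt3$. As a function of $h=1-\cos r=\rho^2/2$, the area $A_k$ vanishes at $h=0$ with slope $2a_k$, and
\[
\frac{d^2A_k}{dh^2}=-\frac{2k\cos r\,\sin^3(\pi/k)}{\left(1-\cos^2r\sin^2(\pi/k)\right)^{3/2}}\ge-2a_k\tau_k .
\]
Taylor's formula gives
\begin{equation}
A_k/\sigma\ge a_k\left(y-\tau_k\sigma y^2/4\right). \label{AREA}
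\end{equation}

\medskip
{\em iv) Area against weight.} We claim that for all $k\ge3$, $0<w<4$ and $0<\sigma\le1/4$,
\begin{equation}
A_k/\sigma-\beta w\ge\gamma\,(6-k),\qquad \beta=a_6\Big(1-\frac\sigma{10}\Big),\qquad\gamma=\frac\pi{30}=0.1047\ldots \label{CELL}
\end{equation}
The check uses the following completed square, valid for $a>0$ and real $\delta$:
\begin{equation}
\delta w+av^2/12\ge\delta-3\delta^2/a. \label{SQ}
\end{equation}

First let $k\ge6$, so that $\tau_k\le1/3$. We have
\begin{equation}
y-\sigma y^2/12\ge(1-\sigma/10)\,(w+v^2/12).
\end{equation}
For $v\le0$ this follows from $y^2\le y$. For $v\ge0$, by (\ref{YSQ}), the difference of the two sides is at least
\[
\frac{7v^2}{60}+\sigma\Big(\frac{1+v}{10}-\frac{1+2v+3v^2}{12}\Big)=\frac{(7-19\sigma)v^2+\sigma(1-2v)^2}{60}\ge0 .
\]
Choose any $a$ with $0<a\le a_k$, and put $\delta=a-a_6\le0$. Then (\ref{AREA}) and (\ref{SQ}) give
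\[
A_k/\sigma-\beta w\ge(1-\sigma/10)\,(\delta w+av^2/12)\ge\delta-3\delta^2/a .
\]
For $k=6$ take $a=a_6$, which gives zero, as required. The other values of $k$ are covered by
\[
\begin{array}{c|c|c|c}
k&a&\delta-3\delta^2/a&\gamma(6-k)\\ \hline
7&3.371&>-0.101&<-0.104\\
8&3.313&>-0.172&<-0.209\\
9,\,10&3.249&>-0.258&<-0.314\\
\ge11&3.141&>-0.423&<-0.523
\end{array}
\]

Next let $k\le5$, and now put $a=a_k(1-\tau_k\sigma/4)$ and $\delta=a-\beta$. For $v\le0$, (\ref{AREA}) and $y^2\le y$ give $A_k/\sigma-\beta w\ge\delta w+av^2/12$. At fixed $w$ the right side is affine in $\sigma$, so it is enough to examine $\sigma=0$ and $\sigma=1/4$. For $k=4,5$ we bound it by (\ref{SQ}). For $k=3$ we have $\delta>a/6$ at both ends, so it increases with $w$ and is at least $a/12$. Rounded down, the values are
\[
\begin{array}{c|c|c|c|c|c}
k&\sigma&a&\delta&\text{lower bound}&\gamma(6-k)\\ \hline
5&0&3.632&0.168&0.145&<0.105\\
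5&1/4&3.512&0.135&0.119&<0.105\\
4&0&4&0.535&0.320&<0.210\\
4&1/4&3.75&0.372&0.261&<0.210\\
3&0&5.196&1.732&0.433&<0.315\\
3&1/4&4.221&0.844&0.351&<0.315
\end{array}
\]
For $v\ge0$ and $k=4,5$, (\ref{AREA}) and (\ref{YSQ}) give
\[
A_k/\sigma-\beta w\ge\delta+\Big[a_k\Big(1-\frac{\tau_k\sigma}2\Big)-\beta\Big]v+a_k\Big(\frac15-\frac{3\tau_k\sigma}4\Big)v^2 .
\]
The coefficient of $v^2$ is positive, since $\tau_k\sigma\le1/4$. The coefficient of $v$ is affine in $\sigma$ and positive at $\sigma=0$. At $\sigma=1/4$ it exceeds $0.015$ for $k=5$ and $0.122$ for $k=4$. So the right side is at least $\delta$. By the table, $\delta>\gamma$ for $k=5$ and $\delta>3\gamma$ for $k=4$. The latter also settles $k=3$, because $A_3\ge A_4$. This proves (\ref{CELL}).

\medskip
Summing (\ref{CELL}) over the cells and using (\ref{EULER}), we arrive at
\begin{equation}
2\sqrt3\,\Big(1-\frac\sigma{10}\Big)\sum_iw_i\le\frac{4\pi}\sigma-12\gamma=\frac{4\pi}\sigma\Big(1-\frac\sigma{10}\Big).
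\end{equation}
The factor $1-\sigma/10$ cancels, leaving (\ref{W}). Together with (\ref{FW}) this proves the main result (\ref{MAIN}). Together with (\ref{ENS}) it gives, for any ensemble with $\langle E_{\rm tot}\rangle\ge\Lambda\langle N\rangle$,
\begin{equation}
\langle N\rangle+2\langle N_s\rangle\ge\frac{\sqrt3}{8\pi}\,\frac{\Lambda^2\langle N\rangle^4}{\langle E_{\rm tot}\rangle^2}. \label{EVENT}
\end{equation}

\section{Lattices, Jets and Masses}

Can the bounds be reached? Let $K(\chi)$ be the largest number of points on the unit sphere with mutual distances at least $\chi$. Finding it is the Tammes problem, whose asymptotic solution (Habicht and van der Waerden \cite{HW}) has the density of the hexagonal lattice:
\begin{equation}
\lim_{\chi\to0}\chi^2K(\chi)=8\pi/\sqrt3. \label{TAMMES}
\end{equation}
Given $\Eb\ge\Lambda$, take $K=K(\Lambda/\Eb)$ such directions, each with energy $\Eb$ and probability $1/K$. The invariant length of the mean momentum is positive and at most $\Eb$. Rescale all momenta by a factor at least one to make it equal to $\Eb$. Two partons are then soft only if they have the same direction, so $F=1/K$. With (\ref{MAIN}) and (\ref{TAMMES}), the infimum $F_{\min}(\Eb)$ over all distributions obeys
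\begin{equation}
\lim_{\Eb\to\infty}\frac{\Eb^2}{\Lambda^2}\,F_{\min}(\Eb)=\frac{\sqrt3}{8\pi}. \label{SHARP}
\end{equation}
The bound is already close at $\Eb=\Lambda$, where the twelve vertices of the icosahedron give $0.0689<F_{\min}\le1/12$.

At low energy take the four directions of a regular tetrahedron, with $E^2=3\Lambda^2/8$ and probabilities $\pi_i$. Here $Q^2$ is either $0$ or $\Lambda^2$, so (\ref{LOW}) is an equality, and $F=\sum\pi_i^2$ takes every value from $1/4$ to $1$. Hence $F_{\min}=1-2\Eb^2/\Lambda^2$ for $\Eb^2\le3\Lambda^2/8$.

\medskip
The same inequality limits how well jets can be resolved. Let $N\ge15$ massless momenta have total invariant mass $M$ and smallest pair invariant $Q^2_{\min}>0$. Apply (\ref{COUNT}) and (\ref{W}) in their rest frame, with $\Lambda^2=Q^2_{\min}$ and $\epsilon=\max(M/N,\Lambda)$. Then $N_s=0$ and $\sum t_i\ge N$, so $N\le\epsilon^2/c\Lambda^2$. As $1/c<15$, the case $\epsilon=\Lambda$ is excluded, and
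\begin{equation}
\frac{Q^2_{\min}}{M^2}\le\frac{8\pi}{\sqrt3\,N^3}. \label{JETS}
\end{equation}
Equal energies $E$ in Tammes directions have $M\le NE$, so by (\ref{TAMMES}) they attain this asymptotically. The left side is the resolution variable of the JADE algorithm. The sum rule $\sum_{i<j}Q_{ij}^2=M^2$ alone bounds it only by $2/N(N-1)$.

\medskip
Finally, a fixed mass does not remove the effect. For partons of common mass $m>0$ define softness by the momentum transfer, $Q^2=-(p-p')^2$, which reduces to (\ref{Q2}) at $m=0$. The derivation of (\ref{FW}) is unchanged. Write $E=m\cosh Y$ and $\ell=me^Y/2$, with $Y\ge0$, so that $|\mathbf p|\le\ell\le E$ and
\[
Q^2=4m^2\sinh^2\frac{Y-Y'}2+|\mathbf p||\mathbf p'|\,|\bn-\bn'|^2 .
\]
Choose $\Delta>0$ with $\Lambda_*^2=\Lambda^2-4m^2\sinh^2(\Delta/2)>0$, and let $\epsilon\ge\max(\Lambda,m)$. Divide the members of positive weight of a hard set into layers $2\epsilon e^{-(j+1)\Delta}\le\ell<2\epsilon e^{-j\Delta}$, $j\ge0$. Within one layer the massless momenta $\ell(1,\bn)$ are hard at the scale $\Lambda_*$.

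Replacing $E$ by $\ell$ can only raise a weight, so (\ref{W}) applies to the layer $j=0$. By the area count, layer $j\ge1$ has at most $1+64\epsilon^2e^{-2j\Delta}/\Lambda_*^2$ members, each of weight below $4$. It is empty for $j\Delta\ge\ln(4\epsilon/m)$. Thus
\begin{equation}
W(\epsilon)\le\frac{\epsilon^2}{\Lambda_*^2}\Big(\frac1c+\frac{256}{e^{2\Delta}-1}\Big)+\frac4\Delta\ln\frac{4\epsilon}m .
\end{equation}
At any fixed mass $F$ therefore cannot fall faster than $1/\Eb^2$. For $m\ll\Lambda$ the choice $e^\Delta=(\Lambda/m)^{2/3}$ gives a high-energy coefficient of at least $c\,[1-O((m/\Lambda)^{4/3})]$. We do not claim that this massive bound is optimal.

\section{Highlights}

The $\Lambda^2/\Eb^2$ tail of soft pairs, found in \cite{BSS} for a Boltzmann gas, is enforced by kinematics. Its coefficient is $9/16$ in that gas. The least possible coefficient is $1/4$ for isotropic spectra, and $\sqrt3/8\pi$ when all distributions are admitted. At equal mean energy $\Eb\ge\Lambda$, no distribution of massless partons reduces the Boltzmann value of $F$ by more than the factor $3\sqrt3\,\pi/2\approx8.2$. In particular, bringing $F$ down to one percent requires $\Eb>2.6\,\Lambda$, whatever the spectrum or anisotropy. For correlated partons and for single events the corresponding statement is (\ref{EVENT}).

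These results count soft pairs. How much such pairs contribute to a given observable is a dynamical question, which we have not addressed. The exact value of $F_{\min}$ at finite $\Eb^2>3\Lambda^2/8$ and the optimal constant for massive partons also remain open.

\end{document}
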